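\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\def\CP{\mathbf{CP}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\X{\mathbf{X}}
\def\bL{\mathbf{L}}
\def\bH{\mathbf{H}}
\def\M{\mathcal{M}}
\def\Mb{\overline{\mathcal{M}}}
\def\Yb{\overline{Y}}
\title{Moduli spaces for Heun and Heine--Stieltjes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the moduli space of polynomial solutions of degree $n$ of second
order Fuchsian equations with $N\geq4$ moving singular points and fixed
complex exponents. We find all exponents for which it is irreducible.
For non-resonant exponents its Euler characteristic is
$(-1)^{N-3}(N-3)!\binom{n+N-3}{n}^2$, and its homotopy groups below the
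middle dimension are determined. For Heun polynomials ($N=4$) we obtain the
components, singularities and genera without any non-resonance assumption.

The theorem of Eremenko, Gabrielov, Mondello and Panov on Lam\'e functions
is the case of four points with three exponents equal to $\pm1/2$. In this
case we prove in addition that the monodromy groups of the forgetful maps are
as large as possible.
\end{abstract}

\section{Introduction}
\subsection{Statement of the results}

Let $a_1,\dots,a_{N-1}$ be distinct complex numbers and $a_N=\infty$. Fix an
integer $n\geq0$ and complex numbers $\theta=(\theta_1,\dots,\theta_N)$ with
\begin{equation}\label{fuchs}
\theta_1+\dots+\theta_N=2n+N-2.
\end{equation}
The {\em Heine--Stieltjes equation} is
\begin{equation}\label{hs}
y''+\Biggl(\sum_{j=1}^{N-1}\frac{1-\theta_j}{z-a_j}\Biggr)y'
+\frac{V(z)}{\prod_{j=1}^{N-1}(z-a_j)}\,y=0,
\end{equation}
where $V(z)=n(n-\theta_N)z^{N-3}+\dots$ is a polynomial whose lower
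coefficients are arbitrary. The exponents at a finite point $a_j$ are $0$
and $\theta_j$; those at infinity correspond to $z^n$ and $z^{n-\theta_N}$.
A non-zero polynomial solution of degree at most $n$, taken up to a constant
factor, is called a {\em Heine--Stieltjes polynomial}, or a {\em Heun
polynomial} when $N=4$. Heine found that for generic data their number is
$$d=\binom{n+N-3}{n},$$
and Stieltjes proved this for real $a_j$ and $\theta_j<1$, $j<N$;
see \cite[\S6.8]{Sz}, \cite{Sh1}.

We keep $n$ and $\theta$ fixed and let the points $a_j$ move. The condition
\begin{equation}\tag{A}
\theta_j\notin\{1,\dots,n\}\quad\mbox{for all}\quad 1\leq j\leq N
\end{equation}
guarantees that $y$ has degree $n$, that its roots $t_1,\dots,t_n$ are simple
and differ from the $a_j$, and that the equation determines $y$.
The pairs $(a,y)$, considered up to affine changes of $z$, form the
{\em moduli space} $\X=\X_n(\theta)$. Writing $\M_K$ for the moduli space of
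$K$ distinct labeled points on the sphere, we have
$\X\subset\M_{N+n}/S_n$, and there is a {\em forgetful map} $\X\to\M_N$.

Lam\'e functions of degree $m$ correspond to $N=4$ and
\begin{equation}\label{lame}
\theta=(\pm1/2,\ \pm1/2,\ \pm1/2,\ m+1/2).
\end{equation}
Four choices of signs make $n$ an integer. They give a curve $\bH_m^0$, for
which the signs are equal, and three curves $\bH_m^1,\bH_m^2,\bH_m^3$.
Forgetting the labels of $a_1,a_2,a_3$, one obtains curves $\bL_m^I$ and
$\bL_m^{II}$ which cover the $J$-line with degrees $d_m^I$ and $d_m^{II}$.
Eremenko, Gabrielov, Mondello and Panov \cite{EGMP} proved that these curves
are connected, that their orbifold Euler characteristics are $-(d_m^I)^2/6$
and $-(d_m^{II})^2/18$, and that the $\bH_m^j$ have non-singular plane models.

Their proof identifies Lam\'e functions with Abelian differentials without
residues on tori, and later work has followed this direction. Lee and Tahar
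\cite{LT} described the topology of all residueless strata of genus one with a
single zero. Lee \cite{Lee} and Lee and Wong \cite{LW} classified components of
strata with residue conditions; when all $\theta_j$ are integers, $\X$ is a
finite quotient of such a stratum of genus zero. For the polynomial solutions
of a special double confluent Heun equation, irreducibility, smoothness and
the genus were obtained in \cite{GN,Gl}. Related questions are treated in
\cite{Sh2} for Jacobi pencils, in \cite{CWW} for Lam\'e equations with several
poles, and in \cite{LR} for the Gaudin model with finite-dimensional
representations.

Here the number of points and the complex exponents are arbitrary. We call
$\theta$ {\em exceptional} if $N=4$, $n$ is even, and $\theta$ is a
permutation of $(\alpha,\alpha,\beta,\beta)$.

\begin{theorem}\label{t1}
Let $N\geq4$, $n\geq1$, and assume (A). Then $\X$ is a non-singular affine
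variety of dimension $N-3$, and the forgetful map is finite of degree $d$.

The space $\X$ is connected if and only if $\theta$ is not exceptional.
In the exceptional case it has two components if $\alpha\neq\beta$. If
$\alpha=\beta$, it has three components for $n=2$ and four for $n\geq4$.
\end{theorem}

Condition (A) is necessary for irreducibility, so we obtain a criterion which
applies to all exponents.

\begin{cor}\label{c1}
Let $N\geq4$, $n\geq1$, and let $\theta$ be any complex vector satisfying
(\ref{fuchs}). The following are equivalent.

(i) For generic $a_j$ there are exactly $d$ Heine--Stieltjes polynomials, and
all of them are analytic continuations of one of them with respect to the
$a_j$.

(ii) Condition (A) holds and $\theta$ is not exceptional.
\end{cor}

We say that $\theta$ is {\em non-resonant} if (A) holds and
\begin{equation}\tag{B}
\theta_S:=1+\sum_{j\in S}(\theta_j-1)\notin\{1,\dots,2n-1\}
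\end{equation}
for all $S\subset\{1,\dots,N\}$ with $2\leq|S|\leq N-2$. Since
$\theta_S+\theta_{S^c}=2n$, this is the case whenever
$\mathrm{Re}\,\theta_j<1$ for $j<N$. Thus the whole range of Stieltjes is
non-resonant. It includes the ellipsoidal harmonics in any dimension, for
which $\theta_j=\pm1/2$, $j<N$.

\begin{theorem}\label{t2}
If $N\geq4$ and $\theta$ is non-resonant, then
\begin{equation}\label{chi}
\chi(\X)=(-1)^{N-3}(N-3)!\,d^{\,2}.
\end{equation}
The inclusion $\X\subset\M_{N+n}/S_n$ induces isomorphisms of the groups
$\pi_i$ for $i<N-3$, and a surjection for $i=N-3$.
\end{theorem}

For $N\geq5$ it follows that $\pi_1(\X)$ is the mapping class group of a sphere
with $N$ fixed and $n$ permutable marked points, and that $\pi_i(\X)=0$ for
$1<i<N-3$. As $\X$ is affine, all its Betti numbers are determined by those of
this group and by (\ref{chi}). For $N=4$ we have $\chi(\X)=-d^2$. Division by
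$6$ and by $2$, the degrees of $\bH_m^0\to\bL_m^I$ and $\bH_m^1\to\bL_m^{II}$,
gives the Euler characteristics of \cite{EGMP}.

For $N=4$ we can also handle all resonances. Put $(a_1,a_2,a_3)=(0,a,1)$ and
$V=n(n-\theta_4)z+B$. Heun polynomials exist on a curve $F(B,a)=0$, where the
{\em spectral polynomial} $F$ has total degree $n+1$ and is monic in $B$.
Let $C\subset\CP^2$ be the closure of this curve, and let
$\Lambda_2,\Lambda_3,\Lambda_4$ be the lines $a=0$, $a=\infty$, $a=1$.
For $j=2,3,4$ set $s_j=\theta_1+\theta_j-1$ and
$$\sigma_j=\begin{cases}\min\{s_j,2n-s_j\}&\mbox{if }s_j\in\{1,\dots,2n-1\},\\
0&\mbox{otherwise.}\end{cases}$$

\begin{theorem}\label{t3}
Let $N=4$ and assume (A). Then
$\X\cong C\setminus(\Lambda_2\cup\Lambda_3\cup\Lambda_4)$.
The line $\Lambda_j$ contains one singular point of type $u^2=v^\ell$ for
each $\ell\geq2$ in the sequence $\sigma_j,\sigma_j-2,\dots$, and $C$ has no
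other singularities. We have
$$\chi(\X)=-(n+1)^2+\sum_{j=2}^4\left\lfloor\frac{(\sigma_j+1)^2}{4}\right\rfloor,$$
and if $\theta$ is not exceptional, the genus of $\X$ is
$$\binom n2-\sum_{j=2}^4\binom{\lfloor\sigma_j/2\rfloor+1}{2}.$$
\end{theorem}

The exceptional exponents, and those which violate (A), are discussed in
Section~\ref{components}. Together these results describe the irreducible
factors of every Heun spectral polynomial. This includes the
Darboux--Treibich--Verdier potentials, where all four $\theta_j$ are halves of
odd integers.

The last theorem concerns Lam\'e functions themselves. Connectedness of
$\bL_m^I$ and $\bL_m^{II}$ means that the monodromy groups of their maps to the
$J$-line are transitive. We determine these groups.

\begin{theorem}\label{t4}
For every $m$ for which the corresponding curve is non-empty, the monodromy
group of $\bL_m^I$ over the $J$-line is the symmetric group of degree $d_m^I$,
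and that of $\bL_m^{II}$ is the wreath product $S_k\wr S_3$, where
$k=d_m^{II}/3=\lceil m/2\rceil$.
\end{theorem}

Some questions remain open. For $N\geq5$ we do not compute $\chi(\X)$ at
resonances, and we do not list the components when (A) fails. We do not find
the monodromy group for general $\theta$; an example in Section~\ref{mono}
shows that it is not always symmetric.

\subsection{Outline of the method}

As in \cite{EGMP}, a polynomial $y$ is replaced by a differential,
\begin{equation}\label{omega}
\Omega=y^{-2}\prod_{j<N}(z-a_j)^{\theta_j-1}\,dz,
\end{equation}
which is now multi-valued. Under (A), a polynomial of degree $n$ with simple
roots different from the $a_j$ solves some equation (\ref{hs}) if and only if
the residues of $\Omega$ at its roots vanish. We do not use flat triangles.
Instead we regard each residue as a section of a cotangent line bundle on the
space $\Mb_{N+n}$ of stable curves. Under (A) these $n$ sections define a
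connected complete intersection (Section~\ref{residues}).

This variety can be reducible only if it is singular in codimension one. Such
singularities come from resonances, and we find their local equations in
Section~\ref{bridges}. For $N\geq5$ the local branches are permuted
transitively as one moves along the singular locus, which proves
irreducibility. Section~\ref{nonres} contains the proof of Theorem~\ref{t2}.
For $N=4$ the singular points are isolated and a global argument is needed;
it is given in Sections~\ref{heun} and \ref{components}, and rests on the
Cayley--Bacharach theorem. In Section~\ref{mono} we prove Theorem~\ref{t4} by
locating a simple branch point $p$-adically.

Three ingredients have known models. Lemma~\ref{rank} is an infinitesimal
version of period coordinates \cite{Ve}. Equation (\ref{local}) is a form of
the global residue condition of \cite{BCGGM}. Logarithmic Chern classes were
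used for Euler characteristics of strata in \cite{CMZ}.

\section{Residues and stable curves}\label{residues}

Let $x_1,\dots,x_K$ be distinct points of the sphere with complex {\em weights}
$\gamma_\nu$, $\sum\gamma_\nu=-2$. Put $\Omega=\prod(z-x_\nu)^{\gamma_\nu}dz$,
omitting the factor with $x_\nu=\infty$. Up to a constant factor, $\Omega$ does
not depend on the coordinate $z$, and it has order $\gamma_\nu$ at $x_\nu$.
If $\gamma_\nu=-\ell-1$ with an integer $\ell\geq1$, we send $x_\nu$ to
infinity and define
\begin{equation}\label{res}
r_\nu=\mbox{coefficient of }\zeta^\ell\mbox{ in }
\prod_{\mu\neq\nu}(1-x_\mu\zeta)^{\gamma_\mu}.
\end{equation}
This is the residue of $\Omega$ at $x_\nu$, up to a non-zero factor. It is a
homogeneous polynomial of degree $\ell$ in the differences $x_\mu-x_{\mu'}$.

Let $L_\nu$ be the cotangent line bundle at $x_\nu$ on $\Mb_K$, and
$\psi_\nu=c_1(L_\nu)$. By a theorem of Kapranov \cite{Ka}, the differences
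$x_\mu-x_{\mu'}$ are sections of $L_\nu$ without common zeros, and they define
a morphism $\kappa_\nu:\Mb_K\to\CP^{K-3}$ which is an open embedding on $\M_K$.
Thus $L_\nu$ is nef and big, and $r_\nu$ is a section of $L_\nu^{\ell}$.

On a nodal curve, $\kappa_\nu$ is computed by contracting all components except
the one which carries $x_\nu$. Accordingly, we give to each node of a component
the total weight of the marked points lying beyond this node. Every component
then has its own form $\Omega$, and $r_\nu$ is given by (\ref{res}) on the
component of $x_\nu$. The two weights of a node add up to $-2$.

\begin{lemma}\label{rank}
Let $P$ be a non-empty set of indices such that
$\gamma_\nu\in\{-2,-3,\dots\}$ for $\nu\in P$. At a common zero in $\M_K$ of
the $r_\nu$, $\nu\in P$, their differentials are linearly independent, unless
$\Omega=df$ for a rational function $f$ whose poles are the $x_\nu$,
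$\nu\in P$. In that case the only linear relation between the differentials is
the one given by the residue theorem.
\end{lemma}

{\em Proof.} Choose $z$ so that all $x_\mu$ are finite, and write
$\Omega=g\,dz$. For $\nu\in P$ fix a branch $g_\nu$ of $g$ near $x_\nu$, with
residue $R_\nu$ and principal part $h_\nu$. Suppose that
$\sum c_\nu\,dR_\nu=0$. Put $h=\sum c_\nu h_\nu$, and $c_\mu=0$ for
$\mu\notin P$. We have
$$\frac{\partial R_\nu}{\partial x_\mu}
=-\gamma_\mu\,\mathrm{res}_{x_\nu}\frac{g_\nu(z)}{z-x_\mu}.$$
The last residue equals $-h_\nu(x_\mu)$ if $\mu\neq\nu$, and
$(g_\nu-h_\nu)(x_\nu)$ if $\mu=\nu$. Hence
$\gamma_\mu\,(h-c_\mu g_\mu)(x_\mu)=0$ for all $\mu$.

The rational function $h'-hg'/g$ is unchanged near $x_\mu$ when $h$ is replaced
by $h-c_\mu g_\mu$, so it has no finite poles. It tends to $0$ at infinity, and
therefore vanishes identically. If some $c_\nu\neq0$, then $g$ is a constant
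multiple of $h$. So $\Omega$ is rational, its poles are the $x_\nu$ with
$\nu\in P$, and it has no residues. Finally, $c_\nu g_\nu=h$ for all
$\nu\in P$, which determines the relation up to a factor.\hfill$\Box$
\vspace{.1in}

From now on we assume (A), and we allow $N\geq3$, $n\geq0$. Give the weight
$\theta_j-1$ to $a_j$ and the weight $-2$ to each of the {\em roots}
$t_1,\dots,t_n$. Let $\Yb\subset\Mb_{N+n}$ be the zero scheme of the $n$
sections $r_{t_i}$, and $Y=\Yb\cap\M_{N+n}$. The group $S_n$ acts freely on
$Y$, and $\X=Y/S_n$.

A component of a curve in $\Yb$ will be called {\em exact} if it carries
roots and its form is $df$, where $f$ is a rational function whose poles are
these roots. An exact component with two nodes will be called a {\em bridge}.

\begin{lemma}\label{exact}
(a) An exact component carries no point $a_j$ and has at least two nodes. Two
exact components never meet.

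(b) On a bridge with $\ell$ roots both nodes have weight $\ell-1$. In a
suitable coordinate the nodes are $0,\infty$, and the roots are the solutions
of $z^\ell=1$.

(c) A component with one node carries at least two points $a_j$.
\end{lemma}

{\em Proof.} On an exact component with $k$ roots, $f$ has degree $k$. A node
or a point $a_j$ of weight $\gamma$ has local degree
$\gamma+1\in\{1,\dots,k\}$. By (A) it must be a node, and its other weight is
at most $-2$, so the adjacent component is not exact. There are at least two
nodes: by stability if $k=1$, and because $f$ has at least two critical points
if $k>1$. If there are just two, their local degrees add up to $2k$, so $f$ is
totally ramified at both. This gives (a) and (b).

In (c) the component is not exact. If it has $k$ roots and $q$ other special
points, then Lemma~\ref{rank}, or stability when $k=0$, gives $k\leq k+q-3$.
So $q\geq3$.\hfill$\Box$

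\begin{prop}\label{ci}
(a) $Y$ is non-singular of dimension $N-3$, and the map $Y\to\M_N$ is finite
of degree $n!\,d$.

(b) $\Yb$ is a local complete intersection in which $Y$ is dense. Outside a
subset of codimension two in $\Yb$, a point of $\Yb\setminus Y$ is either a
curve with one node, and then $\Yb$ is non-singular at this point, or a chain
of three components with a bridge in the middle.

(c) If $N\geq4$, then $\Yb$ is connected.
\end{prop}

{\em Proof.} Consider a point of $\Yb$ with $e$ nodes and $b$ exact components.
Its stratum in $\Mb_{N+n}$ is a product of the moduli spaces of the components,
and the equations split accordingly. By Lemma~\ref{rank} their differentials
along the stratum have rank $n-b$. Hence near this point $\Yb$ meets the
stratum in dimension at most $N-3-e+b$, and the intersection is transversal if
$b=0$. By Lemma~\ref{exact}, $2b\leq e$. So the boundary of $\Yb$ has dimension
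at most $N-4$, and this dimension can be attained only for $(e,b)=(1,0)$ or
$(2,1)$. Since each component of $\Yb$ has dimension at least $N-3$, we obtain
(b) and the first claim of (a).

By Lemma~\ref{exact}(c), a nodal curve in $\Yb$ stays nodal when the roots are
forgotten. Thus $Y\to\M_N$ is proper, and it is finite because $Y$ is affine.
Its degree is the push-forward of $\psi_{t_1}\cdots\psi_{t_n}$. By the dilaton
equation (\ref{sd}) below this equals $(N-2)(N-1)\cdots(N+n-3)=n!\,d$.

The Kawamata--Viehweg theorem \cite[Thm.~4.3.1]{La} says that $H^q(L^{-1})=0$
for a nef and big line bundle $L$ on a projective manifold of dimension greater
than $q$. Apply it to the terms of the Koszul resolution of the ideal of $\Yb$,
which has length $n<N+n-3$. We obtain that $H^0(\mathcal{O}_{\Yb})$ consists of
constants, and (c) follows.\hfill$\Box$
\vspace{.1in}

This proves the first paragraph of Theorem~\ref{t1}.

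\section{Bridges and connectedness for $N\geq5$}\label{bridges}

Let $C'\cup C_0\cup C''$ be a chain in $\Yb$, where $C_0$ is a bridge with
$\ell$ roots. On $C'$ the node has weight $-\ell-1$. So $C'$ is a point of a
space $Y'$ of the same kind as $Y$. Its data are the $n'$ roots on $C'$, the
points $a_j$ on $C'$, and the node, with exponent $-\ell$; they satisfy (A).
Let $\rho'$ be the residue (\ref{res}) at the node. Define $Y'',n'',\rho''$ in
the same way. Then
$$n'+\ell+n''=n,\qquad \dim Y'+\dim Y''=N-4,$$
and $\Yb$ meets the stratum of our chain in finitely many copies of
$Y'\times Y''$.

Choose a coordinate $x'$ on $C'$ with the node at $\infty$ and two of the $a_j$
at $0$ and $1$, and a similar coordinate $x''$ on $C''$. A nearby smooth curve
is the $z$-sphere with the marked points
\begin{equation}\label{plumb}
q'x'_\mu,\qquad \tau_1=1,\tau_2,\dots,\tau_\ell,\qquad 1/(q''x''_\mu).
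\end{equation}
This gives coordinates on $\Mb_{N+n}$ along the whole stratum, which is defined
by $q'=q''=0$.

\begin{lemma}\label{plumbing}
Near the chain, $\Yb$ is a hypersurface in a manifold with coordinates
$(q',q'',w)$, $w\in Y'\times Y''$. Its equation has the form
\begin{equation}\label{local}
\rho'(w)\,(q')^\ell-\rho''(w)\,(q'')^\ell
+O\bigl((|q'|+|q''|)^{\ell+1}\bigr)=0.
\end{equation}
\end{lemma}

{\em Proof.} By Lemma~\ref{rank}, the residues at the roots other than $\tau_1$
have independent differentials along the stratum. They define the manifold in
question. The remaining equation can be replaced by the vanishing of the sum of
the residues at $\tau_1,\dots,\tau_\ell$. In a fixed annulus around $|z|=1$,
$$\Omega=\frac{z^{\ell-1}\,G'(q'/z)\,G''(q''z)}{\prod(z-\tau_i)^2}\,dz,$$
where $G'$ and $G''$ denote the products in (\ref{res}) for the nodes of $C'$
and $C''$. Their coefficients of order $\ell$ are $\rho'$ and $\rho''$.
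Expanding in Laurent series, we obtain
$$\frac1{2\pi i}\int_{|z|=1/2}\Omega
=\frac{\rho'\,(q')^\ell}{\prod\tau_i^2}+O(|q'|^{\ell+1}),\qquad
\frac1{2\pi i}\int_{|z|=2}\Omega=\rho''\,(q'')^\ell+O(|q''|^{\ell+1}).$$
The sum of the residues is the difference of these integrals, and
$\prod\tau_i^2=1$ when $q'=q''=0$.\hfill$\Box$
\vspace{.1in}

At a point where $\rho'\rho''\neq0$, the hypersurface (\ref{local}) consists of
$\ell$ smooth branches
\begin{equation}\label{branches}
q''=\lambda q'+O(|q'|^2),\qquad \lambda^\ell=\rho'/\rho''.
\end{equation}

\begin{lemma}\label{zeros}
At every zero of $\rho'$ on $Y'$ we have $d\rho'\neq0$; in particular there are
no zeros if $\dim Y'=0$. If $\dim Y'>0$, then $\rho'$ has a zero on each
component of $Y'$. The same holds for $\rho''$.
\end{lemma}

{\em Proof.} Call the node of $C'$ the {\em pole}, and apply Lemma~\ref{rank}
to the pole and the roots on $C'$. If $\rho'=d\rho'=0$ at a point of $Y'$, then
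the form on $C'$ is $df$, where $f$ has degree $n'+\ell\leq n$ and is finite at
the points $a_j$. Its local degree at $a_j$ is $\theta_j$, and this contradicts
(A).

Let $Z$ be the closure in $\Yb{}'$ of a component of positive dimension. The
Kapranov map of the pole sends $Z$ onto a projective variety of positive
dimension, so $\rho'$ vanishes on a divisor $\Delta\subset Z$. Suppose that
$\Delta$ lies in the boundary, and apply Proposition~\ref{ci}(b) to $\Yb{}'$.
On a generic curve of $\Delta$, the component $E$ carrying the pole is not
exact, and it has exactly one node. Near this curve, $\Delta$ fills the
intersection of $\Yb{}'$ with the stratum. So $\rho'$ vanishes on an open
subset of the manifold defined by the residue equations at the roots on $E$.

By Lemma~\ref{rank}, the form on $E$ is $df$, where $f$ has degree
$k+\ell\leq n$, with $k$ the number of roots on $E$, and $f$ is finite at all
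points $a_j$ of $E$. By (A) there are no such points. This contradicts
stability if $k=0$. If $k>0$, the local degree of $f$ at the node is
$2k+\ell>\deg f$, which is also impossible.\hfill$\Box$

\begin{prop}\label{five}
If $N\geq5$, then $Y$, and hence $\X$, is connected.
\end{prop}

{\em Proof.} Suppose that $\Yb$ is reducible. A connected local complete
intersection remains connected after removing a closed subset of codimension at
least two \cite{Ha}. So two irreducible components of $\Yb$ meet along a
divisor. By Proposition~\ref{ci}(b), it contains a locus $Z'\times Z''$ of
chains with a bridge, where $Z'$ and $Z''$ are components of $Y'$ and $Y''$.

Over the subset $\rho'\rho''\neq0$ of $Z'\times Z''$, the local branches of
$\Yb$ form the covering $\lambda^\ell=\rho'/\rho''$. Since $N\geq5$, we may
assume that $\dim Z'>0$. By Lemma~\ref{zeros}, $\rho'$ has a simple zero on
$Z'$, and a small loop around it permutes the $\ell$ branches cyclically. Thus
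all branches belong to one irreducible component of $\Yb$, a
contradiction.\hfill$\Box$

\section{Non-resonant exponents}\label{nonres}

{\em Proof of Theorem~\ref{t2}.} First we show that there are no exact
components. Suppose that there is one, with $k$ roots. Let $S$ be the set of
indices of the points $a_j$ beyond one of its nodes, and $k'$ the number of
roots beyond this node. Lemma~\ref{exact} gives $2\leq|S|\leq N-2$. The local
degree at the node is $\theta_S-2k'\in\{1,\dots,k\}$, so $\theta_S$ is an
integer with $1\leq\theta_S\leq2k'+k\leq2n-1$. This contradicts (B).

So the sections $r_{t_i}$ are jointly transversal to all strata of
$\Mb_{N+n}$. In particular, $\Yb$ is non-singular and its boundary has normal
crossings.
\vspace{.1in}

{\em Homotopy groups.} The $n$-tuples of sections of $L_{t_1},\dots,L_{t_n}$
with this transversality property form a Zariski open, and hence connected,
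set. By Thom's isotopy lemma the pair $(\M_{N+n},Y)$ is homeomorphic to the
pair defined by a generic tuple.

We use the following form of the Lefschetz theorem \cite[Part II, \S1.2]{GM}.
If $W$ is a non-singular locally closed subvariety of pure dimension $k$ in a
projective space and $H$ is a generic hyperplane, then the pair $(W,W\cap H)$ is
$(k-1)$-connected. Applying it successively to the embeddings
$\kappa_{t_1},\dots,\kappa_{t_n}$, we see that $(\M_{N+n},Y)$ is
$(N-3)$-connected. This property passes to the quotient by the free action of
$S_n$.
\vspace{.1in}

{\em Euler characteristic.} Let $c_K$ be the total Chern class of the
logarithmic tangent bundle of $\Mb_K$. The Euler characteristic of the
complement of a normal crossing divisor is the top Chern number of the
logarithmic tangent bundle. With $\phi(x)=x/(1+x)$, transversality gives
$$\chi(Y)=e(N,n):=\int_{\Mb_{N+n}}c_{N+n}\prod_{i=1}^n\phi(\psi_{t_i}).$$
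Let $\pi:\Mb_{K+1}\to\Mb_K$ forget the last point. Its relative logarithmic
cotangent bundle is $L_{K+1}$, so $c_{K+1}=(1-\psi_{K+1})\pi^*c_K$. For power
series $\phi_1,\dots,\phi_K$, the string and dilaton equations \cite{Wi} are
\begin{equation}\label{sd}
\begin{split}
\pi_*\prod_i\phi_i(\psi_i)&=\sum_i\frac{\phi_i(\psi_i)-\phi_i(0)}{\psi_i}
\prod_{k\neq i}\phi_k(\psi_k),\\
\pi_*\Bigl(\psi_{K+1}\prod_i\phi_i(\psi_i)\Bigr)&=(K-2)\prod_i\phi_i(\psi_i).
\end{split}
\end{equation}
We apply them with $K=N+n$, forgetting one of the points $a_j$. Since
$\phi(x)/x=1-\phi(x)$, we get
$$e(N+1,n)=n\bigl(e(N+1,n-1)-e(N,n)\bigr)-(N+n-2)\,e(N,n).$$
Together with $e(3,n)=\int\psi_{t_1}\cdots\psi_{t_n}=n!$, this recurrence
determines all $e(N,n)$. Its solution is
$$e(r+3,n)=(-1)^r\frac{((n+r)!)^2}{n!\,r!},$$
because $(n+r+1)^2=n^2+(r+1)(2n+r+1)$. Dividing by $n!$ we obtain
(\ref{chi}).\hfill$\Box$

\section{Singularities of Heun curves}\label{heun}

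Let $N=4$, with the normalization of the Introduction. For $y=\sum c_kz^k$,
equation (\ref{hs}) becomes
\begin{multline}\label{rec}
a(k+1)(k+1-\theta_1)c_{k+1}+(B-\mu_k-a\nu_k)c_k\\
+(n+1-k)(n+1-k-\theta_4)c_{k-1}=0,
\end{multline}
where $\mu_k=k(k-s_2)$ and $\nu_k=k(k-s_3)$. Put
$$w_k=k(k-\theta_1)(n+1-k)(n+1-k-\theta_4),$$
and define polynomials $D_k(B,a)$ of degree $k$ by $D_{-1}=0$, $D_0=1$,
\begin{equation}\label{D}
D_{k+1}=(B-\mu_k-a\nu_k)D_k-aw_kD_{k-1}.
\end{equation}
Then $F=D_{n+1}$. By (A), $w_1\cdots w_n\neq0$, and for $a\neq0$, $k\leq n$,
\begin{equation}\label{ck}
D_k=\mathrm{const}\cdot a^kc_k/c_0,\qquad\mathrm{const}\neq0.
\end{equation}
So $y$ depends regularly on the point of the curve $F=0$. The polynomial $F$ is
square-free, since a generic fiber has $d=n+1$ points. Hence the part of $C$
outside the three lines is isomorphic to $\X$, and is non-singular.

The substitutions $z\mapsto z/a$, $z\mapsto1-z$ and
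$y(z)\mapsto z^ny(a/z)$ induce the permutations $(23)$, $(13)$ and $(14)(23)$
of the exponents. They send $(B,a)$ to
$$(B/a,\ 1/a),\qquad(-B-n(n-\theta_4),\ 1-a),\qquad(B-\mu_n-a\nu_n,\ a).$$
So any relabeling of the four points changes $C$ by a projective
transformation which permutes the lines $\Lambda_j$. The first substitution
preserves each $D_k$, regarded as a form of degree $k$.

It is therefore enough to study $\Lambda_2$, where $F(B,0)=\prod(B-\mu_k)$.
At a simple root, $C$ is non-singular and transversal to $\Lambda_2$. The other
roots are double: $\mu_h=\mu_k$ with $h<k$, $h+k=s_2$. The differences
$\ell=k-h$ are the positive terms of the sequence $\sigma_2,\sigma_2-2,\dots$

\begin{lemma}\label{sing}
At such a point $(\mu_k,0)$, the curve $C$ has the local equation
$u^2=a^\ell$. If $\ell$ is even, then on both branches $D_i$ vanishes to order
at least $\ell/2$ for all $s_2/2\leq i\leq n+1$.
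\end{lemma}

{\em Proof.} Take a chain with $a_1,a_2$ and $h$ roots on $C'$, a bridge with
$\ell$ roots, and $a_4,a_3$ and $n-k$ roots on $C''$. The weights are as
required, since $\theta_1+\theta_2-2-2h=\ell-1$. The spaces $Y'$ and $Y''$ are
finite and non-empty by Proposition~\ref{ci}, and $\rho'\rho''\neq0$ by
Lemma~\ref{zeros}.

Put $a_1,a_2$ at $x'=0,1$ and $a_4,a_3$ at $x''=0,1$, and multiply the
coordinate in (\ref{plumb}) by $q''$. Then $a=q'q''$, and the roots of $y$ are
$$ax'_\mu\ \ (h\mbox{ roots}),\qquad q''\tau_i\ \ (\ell\mbox{ roots}),\qquad
1/x''_\mu\ \ (n-k\mbox{ roots}).$$
On the branches (\ref{branches}) we have $(q'')^2\sim\lambda a$. As $a\to0$,
exactly $k$ roots tend to $0$, so $B\to\mu_k$. Also
$(q'')^\ell\sim\pm(\rho'/\rho'')^{1/2}a^{\ell/2}$, and for a given small $a$
both signs occur.

The ratio $c_k/c_0$ is asymptotic to $(-1)^k$ divided by the product of the $k$
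smallest roots. By (\ref{ck}), on the two sheets of $C$ near our point,
$$D_k\sim\pm\,\mathrm{const}\cdot a^{k-h-\ell/2}
=\pm\,\mathrm{const}\cdot a^{\ell/2},\qquad\mathrm{const}\neq0.$$
Since $D_k(B,0)$ has a simple zero at $\mu_h$, the functions $(D_k,a)$ are local
coordinates in the plane. The first claim follows.

Let $\ell$ be even, and let $o_i\geq0$ be the order of $D_i$ on a branch, so
that $o_k=\ell/2$. For $h<i<k$ the factor $B-\mu_i-a\nu_i$ does not vanish at
our point, and (\ref{D}) gives $o_i\geq\min\{o_{i+1},o_{i-1}+1\}$. By induction
on $i$, starting with $i=h$, we get $o_i\geq\min\{o_{i+1},i-h\}$. Descending
from $i=k$ then gives $o_i\geq\min\{\ell/2,i-h\}$. Hence $o_i\geq\ell/2$ for
$s_2/2\leq i\leq k$. This range contains $k-1$ and $k$, so (\ref{D}) extends
the inequality to all larger $i$.\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem~\ref{t3}.} The singularities have just been found. The
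normalization of $C$ has Euler characteristic
$3d-d^2+2\sum\lfloor\ell/2\rfloor$, where the sum is over all double roots on
the three lines. The number of its points over these lines is $3d$ minus the
number of odd $\ell$. Hence $\chi(\X)=-d^2+\sum\ell$. For a single line,
$$\sum\ell=\lfloor(\sigma_j+1)^2/4\rfloor,\qquad
\sum\lfloor\ell/2\rfloor=\binom{\lfloor\sigma_j/2\rfloor+1}{2}.$$
This gives both formulas. The one for the genus uses the irreducibility of
$C$, which is proved in the next section.\hfill$\Box$

\section{Components of Heun curves and the end of the proof of
Theorem~\ref{t1}}\label{components}

Suppose that $C=Z\cup Z^*$, where $Z$ and $Z^*$ are curves without common
components. We call the points of $Z\cap Z^*$ {\em split}. A split point $P$ is
a singular point with even $\ell$, and its two branches have intersection
number $\delta(P)=\ell/2$.

The Cayley--Bacharach theorem \cite{EGH} says that a form of degree
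$\deg Z+\deg Z^*-3=n-2$ which vanishes on a subscheme of colength one of
$Z\cap Z^*$ vanishes on all of $Z\cap Z^*$. Measuring orders along $Z$, we
obtain the following.
\vspace{.1in}

\noindent
$(*)$ {\em If a form has order exactly $\delta(P)-1$ at one split point $P$,
and order at least $\delta(Q)$ at every other split point $Q$, then its degree
is at least $n-1$.}
\vspace{.1in}

Let $\delta_j$ be the largest $\delta(P)$ for the split points on $\Lambda_j$,
and $\delta_j=0$ if there are none. Then $\delta_j\leq\sigma_j/2\leq n/2$, and
distinct points of one line have distinct $\delta(P)$. We use the same letter
$\Lambda_j$ for the linear form defining the line. Some $\delta_j$ is positive,
and $(*)$ applied to
$\Lambda_2^{\delta_2}\Lambda_3^{\delta_3}\Lambda_4^{\delta_4}/\Lambda_j$ gives
\begin{equation}\label{sum}
\delta_2+\delta_3+\delta_4\geq n.
\end{equation}

\begin{lemma}\label{three}
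If all three $\delta_j$ are positive, then
$\theta_1=\theta_2=\theta_3=\theta_4$.
\end{lemma}

{\em Proof.} All $s_j$ are now even integers, so the $\theta_j$ are real.
We claim that, for any labeling of the four points,
\begin{equation}\label{key}
\sigma_4+\max\{s_2,s_3\}\geq2n.
\end{equation}
Put $i=\max\{s_2,s_3\}/2$. By Lemma~\ref{sing} and symmetry, $D_i$ and
$D_{i+1}$ have order at least $\delta(Q)$ at all split points $Q$ of
$\Lambda_2\cup\Lambda_3$. Let $P$ be the split point of $\Lambda_4$ with
$\delta(P)=\delta_4$. By (\ref{D}), $D_i$ and $D_{i+1}$ have no common zero with
$a=1$. So $(*)$ applies to $\Lambda_4^{\delta_4-1}D_i$ or to
$\Lambda_4^{\delta_4-1}D_{i+1}$, and gives $\delta_4+i\geq n-1$. This proves
(\ref{key}) if $\delta_4<\sigma_4/2$.

If $\delta_4=\sigma_4/2$, use the substitution $z\mapsto1-z$ to move $P$ to the
line $a=0$. It then corresponds to a pair $(h,k)$ with $k=n$ or $h=0$. Returning
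to $a=1$, in the first case we have $y=(z-1)^n$. In the second case
$V=n(n-\theta_4)(z-1)$, the equation is hypergeometric, and
$$y={}_2F_1(-n,\theta_4-n;1-\theta_1;z).$$
In both cases all coefficients $c_0,\dots,c_n$ are non-zero, by (A). So
$D_i(P)\neq0$ by (\ref{ck}). Now $(*)$ applies to $\Lambda_4^{\delta_4-1}D_i$
and gives $\delta_4+i\geq n$, which is (\ref{key}).

Label the points so that $\theta_1\leq\theta_2\leq\theta_3\leq\theta_4$. Then
$s_2\leq s_3\leq n$, and (\ref{key}) forces $s_3=s_4=n$. With the labels $2$ and
$4$ interchanged, (\ref{key}) gives $s_2=n$. By (\ref{fuchs}), all $\theta_j$
are equal.\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem~\ref{t1}.} By Propositions~\ref{ci} and \ref{five}, it
remains to count the irreducible components of $C$.

Suppose first that the $\theta_j$ are not all equal and that $C$ is reducible.
By Lemma~\ref{three} and (\ref{sum}), one of the $\delta_j$ is zero and the
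other two equal $n/2$. So $n$ is even and, after relabeling,
$s_2=s_3=n\neq s_4$. This means that $\theta=(\alpha,\beta,\beta,\alpha)$ with
$\alpha\neq\beta$. The same argument shows that every irreducible component of
$C$ contains one of the two branches at the point of $\Lambda_2$ with $\ell=n$.
Hence there are at most two components.

Conversely, for these exponents and even $n$, the involution
$$T:y(z)\mapsto a^{-n/2}z^ny(a/z)$$
commutes with the operator (\ref{rec}) on polynomials of degree at most $n$.
Its eigenspaces are defined over the field of rational functions of $a$, and
have dimensions $n/2+1$ and $n/2$. So $F$ has two factors of these degrees.

Now let all $\theta_j$ equal $(n+1)/2$. By (A), $n=2m$ is even. Put
$A(z)=z(z-1)(z-a)$, and let $R$ be the rational function of degree $4$ which
gives duplication on the curve $v^2=A(z)$. It has simple poles at the four
points $a_j$. It has two double points over each of $0,1,a$, and no other
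critical points.

Let $W$ be a Lam\'e function of degree $m$, that is, a solution of (\ref{hs})
with $\theta=(1/2,1/2,1/2,m+1/2)$ such that $W^2$ is a polynomial of degree $m$.
Comparison of exponents shows that $y=A^{m/2}\,W\circ R$ is a Heun polynomial of
degree $2m$ with all $\theta_j=m+1/2$. This defines an injective map over the
$a$-line from the disjoint union of the $\bH_m^j$ to $\X$. Both have degree
$2m+1$, so their components correspond. The exponents (\ref{lame}) are not
exceptional, so each $\bH_m^j$ is connected by what we have already proved.
Among them only $\bH_1^0$ is empty. This gives four components for $m\geq2$,
and three for $m=1$.\hfill$\Box$
\vspace{.1in}

{\em Proof of Corollary~\ref{c1}.} Under (A) the claim follows from
Theorem~\ref{t1}. Suppose that $\theta_j=k\in\{1,\dots,n\}$. Every
Heine--Stieltjes polynomial for the degree $n-k$, with $\theta_j$ replaced by
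$-k$, gives one for $(n,\theta)$. It has to be multiplied by $(z-a_j)^k$ if
$j<N$, and is left unchanged if $j=N$. Repeating this step, we reach data with
$n'<n$ which satisfy (A). By Proposition~\ref{ci} they give a non-empty set of
$\binom{n'+N-3}{n'}<d$ polynomials which is invariant under analytic
continuation. So (i) fails.\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Remarks.} 1. Let $\theta=(\alpha,\beta,\beta,\alpha)$ be exceptional, with
$\alpha\neq\beta$. By B\'ezout's theorem all singular points on
$\Lambda_2\cup\Lambda_3$ are split. At a point of $\Lambda_4$ where $y$ has a
zero of order $k$ at $z=1$, we have $Ty=(-1)^ky$. So the singular points of
$\Lambda_4$ with even $k$ lie on the component of degree $n/2+1$, and those with
odd $k$ lie on the other one. This determines both genera.
\vspace{.1in}

\noindent
2. Suppose that (A) fails, say $\theta_1=k\in\{1,\dots,n\}$. Then $w_k=0$ and
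$F=D_k\widetilde F$. A comparison of the coefficients in (\ref{D}) shows that
$D_k$ is the spectral polynomial for the degree $k-1$ and the exponents
$$(n+1,\ \theta_2+k-n-1,\ \theta_3+k-n-1,\ \theta_4+k-n-1).$$
Similarly, $\widetilde F$ is the spectral polynomial for the degree $n-k$ and
the exponents $(-k,\theta_2,\theta_3,\theta_4)$, in the variable
$B-\mu_k-a\nu_k$. Identities of this kind are known from integral
transformations of Heun's equation \cite{Ta}. By iteration, every $F$ is a
product of spectral polynomials satisfying (A), whose factors we have found.

\section{Monodromy of Lam\'e spectral polynomials}\label{mono}

\begin{lemma}\label{prim}
Let $N=4$, and let $\theta_1,\theta_2,\theta_3<1$ be real. Then the monodromy
group of $C$ over the $a$-line is primitive.
\end{lemma}

{\em Proof.} By Theorems~\ref{t1} and \ref{t3}, $C$ is irreducible and
non-singular. Suppose that there are blocks of size $b$, where $1<b<d$. For
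$r<b$, assign to a point of $C$ the sum of the $r$-th powers of the values of
$B$ in its block. This is a holomorphic section of $\mathcal{O}_C(r)$, and so a
polynomial of degree at most $r$ in $(B,a)$. It takes one value at the $b>r$
points of a block, so it does not depend on $B$.

Thus the blocks in the unramified fiber $a=0$ have equal power sums of orders
less than $b$. They are therefore level sets of one real polynomial of degree
$b$, and each of them consists of $b$ real points. This polynomial has $b$
intervals of monotonicity, and each interval contains one point of each block.

Take two blocks with adjacent levels. In each interval their points are
consecutive terms of the sequence $\mu_0<\dots<\mu_n$, and their order
alternates from one interval to the next. The gaps $\mu_{k+1}-\mu_k=2k+1-s_2$
are positive and strictly increasing. So the sums of the two blocks differ by
an alternating sum of increasing positive numbers, which is not zero. This is a
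contradiction.\hfill$\Box$

\begin{lemma}\label{padic}
Let $\theta$ be as in (\ref{lame}), and let $p$ be a prime with
$\lceil m/2\rceil<p<2\lfloor m/2\rfloor$. Let $u$ range over the integral
elements of $\overline{\Q}_p$. If $\theta_1\neq\theta_2$, then the roots of
$F(B,pu)$ are simple for all $u$. If $\theta_1=\theta_2$, then for some $u$ one
root is double and all the others are simple.
\end{lemma}

{\em Proof.} Put $c=-s_2\in\{0,1,2\}$, so that $\mu_k-\mu_h=(k-h)(h+k+c)$.
Here $p$ is odd, $n<p$, and $0<h+k+c<2p$ for $0\leq h<k\leq n$. So the $\mu_k$
are distinct modulo $p$, except for the pairs with $h+k+c=p$. By Hensel's lemma,
$F(B,pu)$ factors over the $p$-adic completion of $\Z_p[u]$ into linear factors
and one quadratic factor for each such pair. These factors are pairwise coprime
modulo $p$. We compute the discriminant of the quadratic factor of a pair
$(h,k)$, with $\ell=k-h$.

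Since $\theta_1=\pm\theta_2$, we have $w_i=(\mu_i-\mu_{i-1})G(i)$, where
$$G(i)=\frac12\Bigl(i-\frac{\theta_1-\theta_2}2\Bigr)(n+1-i)(n+1-i-\theta_4).$$
Expanding and using (\ref{fuchs}), we find that
$$\eta_i:=\nu_i+G(i)-G(i+1)=\mathrm{const}-\mu_i/2.$$
Hence $\eta_h\equiv\eta_k$ modulo $p$. Notice that $G(n+1)=0$, and that
$G(0)=0$ if $\theta_1=\theta_2$. If $\theta_1\neq\theta_2$, then
$n=\lceil m/2\rceil-1<p-1$, and so $h>0$.

By (\ref{D}), $F$ is a sum over all families of disjoint pairs
$\{i-1,i\}\subset\{0,\dots,n\}$. Each pair contributes the factor $-aw_i$, and
each uncovered index contributes $B-\mu_i-a\nu_i$. Substitute $a=pu$ and
$B=\mu_h+p(b+u\eta_h)$. Then $F$ is divisible by $p^2$. We divide it by
$p^2\prod_{i\neq h,k}(\mu_h-\mu_i)$ and reduce modulo $p$. Only the families in
which every pair contains $h$ or $k$ contribute.

If $\ell\geq3$, the contributions of $h$ and $k$ are independent, and the result
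is $b(b-\ell)$. If $\ell=2$, the result is the same except for a term
proportional to $w_{h+1}w_{h+2}$. In this case $c=1$, and
$h+1,h+2=(p\mp1)/2$. One of the numbers $i-\theta_1$, $i=h+1,h+2$, equals $p/2$,
so the extra term vanishes. Thus for $\ell\geq2$ the two roots are distinct for
all $u$.

A pair with $\ell=1$ requires $2k-1+c=p$. This is impossible if
$\theta_1\neq\theta_2$, because then $c=1$. If $\theta_1=\theta_2$, then
$2n+c=2\lfloor m/2\rfloor>p$, so there is exactly one such pair. For this pair
$w_k=pG$, where $G=G(k)$, and the result of the reduction is
$$(b-uG)(b-1+uG)-uG=b^2-b-G^2u^2.$$
Its discriminant is $1+4G^2u^2$. The number $G$ is a $p$-adic unit, since $k$
and $n+1-k$ lie between $1$ and $n$, and
$2(n+1-k-\theta_4)\equiv-2\lceil m/2\rceil$. So this discriminant has a simple
zero modulo $p$. By Hensel's lemma, the discriminant of the quadratic factor
vanishes at some integral $u$.\hfill$\Box$
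\vspace{.1in}

{\em Proof of Theorem~\ref{t4}.} By Bertrand's postulate, a prime as in
Lemma~\ref{padic} exists for $m=4$ and for all $m\geq6$. The point $a=pu$ given
by the lemma is algebraic, and we may regard it as a complex number. As $C$ is
non-singular, a single double root gives a transposition in the monodromy
group. A primitive group containing a transposition is the full symmetric
group. For $\bH_m^0$ we have $\theta_1=\theta_2$, so this proves the claim for
$\bL_m^I$. For the remaining $m$ we have $d_m^I\leq2$, and transitivity
suffices.

The monodromy group of $\bL_m^{II}$ permutes transitively three blocks of size
$k$, which correspond to $\bH_m^1,\bH_m^2,\bH_m^3$. The action on the blocks is
the permutation action on the finite singular points, so the group is contained
in $S_k\wr S_3$ and maps onto $S_3$.

Exactly one of the three curves has $\theta_1=\theta_2$. By Lemma~\ref{padic},
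some loop in the $a$-line acts as a transposition on its block and trivially on
the other two. By Lemma~\ref{prim}, the conjugates of this element generate the
symmetric group of the block. So the monodromy group contains $S_k^3$, as
required.

For $m\leq2$ we have $k=1$, and it remains to find such a loop for $m=3$ and
$m=5$. For the signs $(-,+,+)$ in (\ref{lame}), formula (\ref{D}) gives
discriminants proportional to
$$4a^2-7a+4\quad\mbox{and}\quad
256(a-1)^6+128a(a-1)^4+413a^2(a-1)^2+16a^3.$$
The zeros of the first are $(7\pm i\sqrt{15})/8$. Those of the second, to two
decimals, are $0.98\pm0.20i$, $1.46\pm1.58i$ and $0.31\pm0.34i$. In both cases
the zeros are simple, and their set is invariant under $a\mapsto1/a$ and
disjoint from its image under $a\mapsto1-a$. So they are not branch points of
the other two curves.\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Example.} Non-resonance alone does not make the monodromy group symmetric.
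Let $n=2$ and $\theta_1=\theta_2=\theta_3=3/2+i/(2\sqrt3)$. Then
$\mu_0,\mu_1,\mu_2$ are the vertices of an equilateral triangle, and by symmetry
the same holds on all three lines. After a shift of $B$ we have
$F=B^3+P(a)B+Q(a)$, where the quadratic form $P$ vanishes at $0$, $1$ and
$\infty$. So $P=0$, and the monodromy group is cyclic of order $3$.

\begin{thebibliography}{99}
\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and
M. M\"oller, Compactification of strata of Abelian differentials,
Duke Math. J. 167 (2018), 2347--2416.
\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, A theory of generalized
Lam\'e curves, arXiv:2604.21880.
\bibitem{CMZ} M. Costantini, M. M\"oller and J. Zachhuber, The Chern classes
and the Euler characteristic of the moduli spaces of Abelian differentials,
Forum Math. Pi 10 (2022), e16.
\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, Cayley--Bacharach theorems
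and conjectures, Bull. Amer. Math. Soc. 33 (1996), 295--324.
\bibitem{EGMP} A. Eremenko, A. Gabrielov, G. Mondello and D. Panov, Moduli
spaces for Lam\'e functions and Abelian differentials of the second kind,
arXiv:2006.16837.
\bibitem{Gl} A. Glutsyuk, On extended model of Josephson junction, linear
systems with polynomial solutions, determinantal surfaces and Painlev\'e III
equations, arXiv:2402.11236.
\bibitem{GN} A. Glutsyuk and I. Netay, On spectral curves and complexified
boundaries of the phase-lock areas in a model of Josephson junction,
arXiv:1908.08491.
\bibitem{GM} M. Goresky and R. MacPherson, Stratified Morse theory, Springer,
Berlin, 1988.
\bibitem{Ha} R. Hartshorne, Complete intersections and connectedness,
Amer. J. Math. 84 (1962), 497--508.
\bibitem{Ka} M. Kapranov, Veronese curves and Grothendieck--Knudsen moduli
space $\overline{M}_{0,n}$, J. Algebraic Geom. 2 (1993), 239--262.
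\bibitem{La} R. Lazarsfeld, Positivity in algebraic geometry I, Springer,
Berlin, 2004.
\bibitem{Lee} M. Lee, Connected components of strata of residueless meromorphic
differentials, arXiv:2310.07775.
\bibitem{LT} M. Lee and G. Tahar, One-dimensional strata of residueless
meromorphic differentials, arXiv:2310.13128.
\bibitem{LW} M. Lee and Y. M. Wong, Connected components of generalized strata
of meromorphic differentials with residue conditions, arXiv:2504.20165.
\bibitem{LR} S. Liao and L. Rybnikov, Maximal transitivity of the cactus group
on standard Young tableaux, arXiv:2506.16561.
\bibitem{Sh1} B. Shapiro, Algebro-geometric aspects of Heine--Stieltjes theory,
arXiv:0812.4193.
\bibitem{Sh2} B. Shapiro, Reducibility of spectral curves of finite Jacobi
pencils, arXiv:2605.14817.
\bibitem{Sz} G. Szeg\H{o}, Orthogonal polynomials, 4th ed., Amer. Math. Soc.,
Providence, RI, 1975.
\bibitem{Ta} K. Takemura, Integral transformation of Heun's equation and some
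applications, arXiv:1008.4007.
\bibitem{Ve} W. Veech, Flat surfaces, Amer. J. Math. 115 (1993), 589--689.
\bibitem{Wi} E. Witten, Two-dimensional gravity and intersection theory on
moduli space, Surveys in Differential Geometry 1 (1991), 243--310.
\end{thebibliography}
\end{document}
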